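# One arc at a time: a short proof of Végh's theorem on convex-cost flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Végh proved that minimum-cost flows with separable convex costs can be computed exactly with a strongly polynomial number of operations and calls to three oracles. We give a short proof with the same oracles and running time. We fix one optimal flow by a tie-breaking rule and find its support greedily. Each round solves the problem on the arcs found so far, runs $O(\log m)$ scaling phases, and adds the heaviest remaining arc. The applications to quadratic costs and Fisher markets also simplify, and the bound for quadratic costs drops from $O(m^4\log m)$ to $O(m^2(m+n\log n)\log m)$.

## 1. Results and previous work

Let $G=(V,E)$ be a digraph with $n$ nodes, none isolated, and $m\ge2$ arcs. Let $b\in\mathbb R^V$ be demands. For $x\in\mathbb R^E$, the *excess* of node $i$ is its inflow, minus its outflow, minus $b_i$. Write $\mathrm{Ex}(x)$ for the sum of the positive excesses. The problem is

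$$\min\Big\{\sum_{e\in E}C_e(x_e)\ :\ x\ge0,\ \text{every excess is }0\Big\}.\tag{P}$$

As in [V], we assume that (P) is feasible and that each $C_e$ is convex and of one of two kinds.

- A *free* cost is differentiable on $\mathbb R$.
- A *restricted* cost is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$, with $C'_e(\alpha)\to-\infty$ as $\alpha\downarrow0$. We put $C'_e(\alpha)=-\infty$ for $\alpha\le0$.

Each cost is either linear or strictly convex, and we call the arc *linear* or *nonlinear* accordingly. Let $m_N$ be the number of nonlinear arcs, and put $N=n+m_N$. An arc set is *linear acyclic* if its linear arcs form a forest. Such a set has fewer than $N$ arcs.

Végh's oracles are as follows.

1. **Derivative** returns $C'_e(\alpha)$ in constant time. Alternatively, it always returns $\exp C'_e(\alpha)$.
2. **Trial**$(F,\hat b)$ takes a linear acyclic set $F$ and demands $\hat b$ that sum to zero on each component of $(V,F)$. In time $\rho_T$ it returns a vector $x$, possibly with negative entries, that vanishes outside $F$ and meets the demands $\hat b$. This vector is *tight*: some $\pi\in\mathbb R^V$ has $\pi_j-\pi_i=C'_e(x_e)$ for all $e=ij\in F$.
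3. **Error**$(x,F)$ takes such an $x$. In time $\rho_E$ it returns $\mathrm{err}_F(x)$, the infimum of those $\Delta>0$ for which some $\pi\in\mathbb R^V$ satisfies
$$\pi_j-\pi_i\le C'_e(x_e+\Delta)\ \ (e=ij\in E),\qquad \pi_j-\pi_i\ge C'_e(x_e-\Delta)\ \ (e=ij\in F).\tag{1}$$
The oracle comes with the promise that (P) is unbounded if $\mathrm{err}_\emptyset(0)=\infty$.

Let $\rho_S\ge m$ be the time for one shortest path computation with nonnegative lengths.

**Theorem 1.** *One can find an exact optimum of (P), or report that it is unbounded, in time*
$$O\big(N(\rho_T+\rho_E)+N^2\rho_S\log m\big).$$
*This remains true if Error overestimates by a factor of at most $m$.*

**Theorem 2.** *The following problems have strongly polynomial algorithms with the running times in the last column. For markets, $n$ counts buyers and goods, and $m$ counts utility segments.*

| Problem | Végh [V] | This paper |
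|---|---|---|
| Convex quadratic costs, with capacities | $O(m^4\log m)$ | $O(m^2(m+n\log n)\log m)$ |
| Linear Fisher markets | $O(n^4+n^2(m+n\log n)\log n)$ | $O(n^2(m+n\log n)\log n)$ |
| Spending constraint Fisher markets | $O(mn^3+m^2(m+n\log n)\log m)$ | $O(m^2(m+n\log n)\log m)$ |

Together these contain all of Végh's main theorem [V, Theorem 4.5].

### Previous work

To my knowledge, Végh's is the only proof of the oracle theorem. Orlin [O] gave an $O(n^4\log n)$ algorithm for linear Fisher markets, and Wang [W] gave another strongly polynomial algorithm for spending constraints.

Cui, Li and Miao [CLM] recently extended the quadratic case to integer constraint matrices with small entries, with an unspecified polynomial bound. They use Tardos's linear programming algorithm, Frank–Tardos compression and a polynomial quadratic programming algorithm as subroutines.

We borrow four ideas.

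- The scaling phase (Lemma 3) is that of Edmonds and Karp [EK] and Minoux [M], in essentially the form used in [V]. We prove it in full.
- Restarting from the known arcs in every round is the scheme of Garg and Végh [GV], also used in [CLM].
- The decomposition argument in Lemma 4 is a flow counterpart of the progress bound in [CLM].
- Lexicographic tie-breaking is classical. Orlin [O] uses a perturbation for Fisher markets.

### What is new

The algorithms in [V], [GV] and [CLM] collect arcs whose dual constraints are tight, drop nonnegativity on them, and repair the relaxed solution at the end. We never relax (P). We fix one optimum $x^*$, and the only invariant between rounds is

$$F\subseteq\operatorname{supp}x^*.$$

All estimates then follow from one observation about $x^*$ (Lemma 1) and flow decomposition. This removes the following parts of [V]:

- the theory of $F^*$ and $F$-optimal solutions, and the final maximum flow (Lemmas 4.1 and 4.3);
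- the limit argument and the extra invariant for restricted arcs (Lemma 5.2 and Claim 5.3);
- the rerouting step, the discrepancy test, and the distinction between successful and unsuccessful trials;
- the three-case progress analysis (Theorem 5.5).

For quadratic costs, Végh implements Error by parametric search for a minimum ratio cycle; see [BHK] for later work on that problem. He notes that a fast constant-factor approximation would improve his bound. We show that a factor of $m$ suffices, and obtain it with $2m$ runs of Dijkstra's algorithm.

### Notation and standard facts

Paths and cycles are simple and may traverse arcs in either direction. For a path or cycle $Q$, the vector $\chi^Q$ is $+1$ on forward arcs, $-1$ on backward arcs and $0$ elsewhere. Put
$$C'_Q(y)=\sum_{e\in Q}\chi^Q_e\,C'_e(y_e).$$
The norm $\|\cdot\|$ is the maximum norm. We use two textbook facts [AMO].

**Flow decomposition.** Every $z\in\mathbb R^E$ is a positively weighted sum of the vectors $\chi^Q$ of some paths and at most $m$ cycles, each agreeing in sign with $z$ on its arcs. Each path runs from a node with net outflow to a node with net inflow. In particular, if $z=y-f$ with $f$ feasible, the path weights sum to $\mathrm{Ex}(y)$.

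**Potentials.** Consider a system $L_e\le\pi_j-\pi_i\le U_e$ for $e=ij\in E$, with $U_e$ finite and $L_e\le U_e$. Its *graph* has an arc $ij$ of length $U_e$ and, unless $L_e=-\infty$, an arc $ji$ of length $-L_e$. These two arcs never form a negative cycle. The system is solvable if and only if its graph has no negative directed cycle, and Bellman–Ford then finds a solution in $O(nm)$ time. Given a solution, the distances from any node set take one shortest path computation with nonnegative lengths. All this holds over any ordered abelian group.

## 2. A fixed optimum

If $\mathrm{err}_\emptyset(0)=\infty$, we report that (P) is unbounded. Otherwise (P) has an optimum. Indeed, take $\Delta>\mathrm{err}_\emptyset(0)$, so that $\sum_{e\in Q}C'_e(\Delta)\ge0$ for every directed cycle $Q$ of $G$. In the decomposition of a feasible flow, a cycle weight above $\Delta$ can then be lowered to $\Delta$ without raising the cost. So it suffices to minimize over a compact set.

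Number the arcs $1,\dots,m$. **Let $x^*$ minimize $\sum_e2^ex_e$ among the optimal solutions, and let $S$ be its support.** To express this tie-breaking, we use numbers $r+k\epsilon$, where $\epsilon$ is a positive infinitesimal. These are just pairs $(r,k)$ ordered lexicographically.

Call a cycle $Q$ *open* if its backward arcs lie in $S$. Say that $y$ is *ahead on $Q$* if $\chi^Q_e(y_e-x^*_e)>0$ for all $e\in Q$.

**Lemma 1.** *Let $Q$ be an open cycle. Then $C'_Q(x^*)\ge0$, and:*

*(a) if $Q$ has a nonlinear arc and $y$ is ahead on $Q$, then $C'_Q(y)>0$;*

*(b) if all arcs of $Q$ are linear, then $\sum_{e\in Q}\chi^Q_e(C'_e+2^e\epsilon)>0$.*

*In particular, $S$ is linear acyclic.*

*Proof.* Pushing a little flow around $Q$ keeps $x^*$ feasible, so $C'_Q(x^*)\ge0$. Derivatives are nondecreasing, and strictly increasing on nonlinear arcs, which gives (a).

For (b), suppose $C'_Q=0$. Then the push preserves optimality, so $\sum_e\chi^Q_e2^e\ge0$ by the choice of $x^*$. The inequality is strict because a signed sum of distinct powers of two is nonzero.

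A cycle of linear arcs in $S$ would be open in both directions, contradicting (b). ∎

## 3. Approximating the optimum

Define the nondecreasing functions
$$g_e(\alpha)=\begin{cases}C'_e(\alpha)+2^e\epsilon&\text{if }\alpha\ge0,\\-\infty&\text{if }\alpha<0.\end{cases}$$
For $\Delta>0$, call $y\in\mathbb R^E$ *$\Delta$-feasible* if there are finite potentials $\pi_i$, of the form $r+k\epsilon$, with
$$g_e(y_e-\Delta)\le\pi_j-\pi_i\le g_e(y_e+\Delta)\qquad(e=ij\in E).\tag{2}$$
This forces $y_e+\Delta\ge0$.

**Lemma 2.** *If $y$ is $\Delta$-feasible, then $\|y-x^*\|\le\mathrm{Ex}(y)+m\Delta$.*

*Proof.* Decompose $y-x^*$. It suffices to show that no cycle $Q$ has weight above $\Delta$. If one does, then $y'=y-\Delta\chi^Q$ is ahead on $Q$. Forward arcs have $y'_e>x^*_e\ge0$, and backward arcs have $x^*_e>y'_e=y_e+\Delta\ge0$.

Thus $Q$ is open and $y'\ge0$ on $Q$. Lemma 1 gives $\sum_{e\in Q}\chi^Q_eg_e(y'_e)>0$. But summing (2) around $Q$ shows that this sum is at most $0$. ∎

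Fix a linear acyclic set $F$. Call an arc *plain* if it is linear and not in $F$. Fewer than $N$ arcs are not plain. A *$\Delta$-state* is a pair $(y,\pi)$ that satisfies (2) and has
$$\mathrm{Ex}(y)\le2N\Delta,\qquad y_e\in\{0,\Delta,2\Delta,\dots\}\ \text{ on plain arcs.}$$

**Lemma 3.** *A $2\Delta$-state can be turned into a $\Delta$-state in time $O(N\rho_S)$.*

*Proof.* **Restore (2).** For each arc $e=ij$, raise $y_e$ by $\Delta$ if $\pi_j-\pi_i>g_e(y_e+\Delta)$, and lower it by $\Delta$ if $\pi_j-\pi_i<g_e(y_e-\Delta)$. Since (2) held for $2\Delta$, it now holds for $\Delta$. Plain arcs do not change, because they have $g_e(y_e\pm\Delta)=g_e(y_e\pm2\Delta)$. Hence $\mathrm{Ex}(y)\le5N\Delta$.

**Reduce the excess.** In the graph of (2), compute the distances $d(i)$ from the set of nodes with excess at least $\Delta$. Suppose some node $t$ with excess at most $-\Delta$ is reachable, and let $Q$ be a shortest path to it. Set
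$$\pi_i\leftarrow\min\{\pi_i,\ \pi_t-d(t)+d(i)\}.\tag{3}$$
Both terms satisfy the length inequalities, so (2) is preserved. On $Q$ the second term attains the minimum, because $\pi_t-\pi_i\le d(t)-d(i)$ there. So each arc of $Q$ now has length equal to its potential difference.

Push $\Delta$ units along $Q$. Each changed arc $e=ij$ then has $\pi_j-\pi_i=g_e(y_e)$, so it satisfies (2) and $y_e\ge0$. The push lowers $\mathrm{Ex}(y)$ by $\Delta$. Repeat until no such $t$ is reachable. This takes at most $5N$ pushes.

**Bound the remaining excess.** Let $R$ be the final, possibly empty, set of reachable nodes. No arc of $G$ leaves $R$, so feasibility of (P) gives $\sum_{i\in R}b_i\ge0$. An arc $e$ entering $R$ has $g_e(y_e-\Delta)=-\infty$. Hence $y_e\le\Delta$, and $y_e=0$ if $e$ is plain. The excesses in $R$ therefore sum to at most $N\Delta$.

Every excess in $R$ is above $-\Delta$, and every excess outside $R$ is below $\Delta$. Thus $\mathrm{Ex}(y)\le N\Delta+n\Delta\le2N\Delta$. ∎

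Lengths and potentials are only added, subtracted and compared. So with the exponential derivative oracle we store $r+k\epsilon$ as $(\exp r,k)$ and multiply first coordinates.

Dijkstra's algorithm runs unchanged on pairs. Any other solver for real lengths handles them in two calls: first with lengths $r$, then, on the arcs of shortest paths, with lengths $k+Mr$, where $M$ is large enough to make these nonnegative.

## 4. The algorithm

Fix an order of the nodes. The *root* of a component of $(V,F)$ is its first node.

> Start with $F=\emptyset$ and repeat:
>
> 1. Obtain $\hat b$ by changing $b$ at the roots so that it sums to zero on each component. Let $x=\mathrm{Trial}(F,\hat b)$.
> 2. Let $\eta=\max\{\mathrm{Error}(x,F),\ \mathrm{Ex}(x),\ \max_e(-x_e)\}$. If $\eta=0$, return $x$.
> 3. Start from $y=x$ and $\Delta=2\eta$, with $\pi$ found by Bellman–Ford. Use Lemma 3 to halve $\Delta$ until $(2N+m)\Delta<\eta/(2m^2)$.
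> 4. Add to $F$ an arc $e\notin F$ with the largest $y_e$.

The next lemma shows that $\eta$ is large enough to start the scaling, and small enough to detect the flow that $F$ is missing.

**Lemma 4.** *Suppose $F\subseteq S$, and let $\mu=\sum_{e\notin F}x^*_e$. Then:*

*(a) $\eta\le m\mu$;*

*(b) $x$ is $\Delta$-feasible for every $\Delta>\eta$.*

*Proof.* (a) Decompose $x-x^*$. We claim that every path and cycle uses an arc outside $F$.

- Only roots have nonzero excess under $x$. So each path joins two different components of $(V,F)$.
- A cycle $Q$ inside $F$ would be open and contain a nonlinear arc, with $x$ ahead on it. Lemma 1(a) would give $C'_Q(x)>0$, whereas tightness gives $C'_Q(x)=0$.

Outside $F$ we have $|x_e-x^*_e|=x^*_e$. So the weights of all paths and cycles sum to at most $\mu$, and
$$\mathrm{Ex}(x)\le\mu,\qquad\max_e(-x_e)\le\|x-x^*\|\le\mu.$$

Now let $\Delta>\mu$. Then $x_e+\Delta>0$ for all $e$, so the upper bounds in (1) are finite. Each cycle $Q$ in the graph of (1) is open, and $x+\Delta\chi^Q$ is ahead on it. By Lemma 1, its length $C'_Q(x+\Delta\chi^Q)$ is nonnegative. Hence $\mathrm{err}_F(x)\le\mu$, and Error returns at most $m\mu$.

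(b) Again $x_e+\Delta>0$ for all $e$, so the upper bounds in (2), with $y=x$, are finite. The graph of (2) contains the reverse of $e$ only if $x_e\ge\Delta$, and then $e\in F$. So each of its cycles $Q$ is open.

If all arcs of $Q$ are linear, its length is positive by Lemma 1(b). Otherwise take $\Delta'$ with $\eta<\Delta'<\Delta$. The real part of the length is
$$C'_Q(x+\Delta\chi^Q)>C'_Q(x+\Delta'\chi^Q)\ge0,$$
where the last step uses $\Delta'>\mathrm{err}_F(x)$. So there is no negative cycle. ∎

**Proof of Theorem 1.** We show that every round preserves $F\subseteq S$. By Lemma 1, this also makes every call to Trial legal.

If $\eta=0$, then Lemmas 4(b) and 2 give $\|x-x^*\|\le m\Delta$ for all $\Delta>0$. So the algorithm returns $x^*$.

Suppose $\eta>0$. By Lemma 4(a), some arc $a\notin F$ has $x^*_a\ge\eta/m^2$. Step 3 starts from a $2\eta$-state, by Lemma 4(b) and because $\mathrm{Ex}(x)\le\eta$ and $x$ vanishes on plain arcs. By Lemma 2, it ends with
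$$\|y-x^*\|<\frac{\eta}{2m^2}.$$
The arc $e$ chosen in Step 4 therefore has $y_e\ge y_a>\eta/(2m^2)$. Hence $x^*_e>0$, as required.

Since $|S|<N$, there are at most $N$ rounds. Each uses one Trial, one Error, one run of Bellman–Ford in time $O(nm)=O(N\rho_S)$, and $O(\log m)$ applications of Lemma 3. ∎

## 5. Proof of Theorem 2

**Capacities.** Shift lower bounds to zero. Replace an arc $ij$ of finite capacity $u$ by a new node $v$ of demand $u$, an arc $iv$ with the old cost, and an arc $jv$ of cost zero. Lower $b_j$ by $u$. This standard reduction gives an instance of (P) with $O(m)$ nodes and arcs.

From here on, $m$ counts the arcs of the network on which we run the algorithm, which changes it by a constant factor. The parameter $n$ is as in Theorem 2. Each new node has two neighbours, both old, and can be bypassed in a shortest path computation. So $\rho_S=O(m+n\log n)$ with Fibonacci heaps [FT].

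We will implement both oracles in time $O(N\rho_S)$. Theorem 1 then gives $O(N^2\rho_S\log m)$. This yields the table, since $N=O(n)$ and $\log m=O(\log n)$ for linear markets, and $N=O(m)$ in the other two cases.

### Quadratic costs

Let $C_e(\alpha)=c_e\alpha^2+h_e\alpha$ with $c_e\ge0$. Feasibility can be tested beforehand by a maximum flow.

**Trial.** Solve the following square system in $(x,\pi)$.

- For each arc $e=ij$, require $\pi_j-\pi_i=2c_ex_e+h_e$ if $e\in F$, and $x_e=0$ otherwise.
- For each node $i$, require $\pi_i=0$ if $i$ is a root, and zero excess otherwise.

The system is nonsingular. In a solution of the homogeneous system, $x$ is a circulation on $F$, so
$$\sum_e2c_ex_e^2=\sum_{e=ij}x_e(\pi_j-\pi_i)=0.$$
Thus $x$ is supported on the forest of linear arcs of $F$. This forces $x=0$, and then $\pi=0$.

For $F=\emptyset$ the matrix is the identity. Adding an arc changes at most two rows: its own, and that of a node that ceases to be a root. The Sherman–Morrison–Woodbury formula therefore updates the inverse in time $O(m^2)$. As we may take $N=\Theta(m)$ here, this is $O(N\rho_S)$.

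**Error, within a factor of $m$.** Each arc $a$ in the graph of (1) has length $p_a+\Delta q_a$, where $q_a=2c_e\ge0$ for the underlying arc $e$. Insert these at most $2m$ arcs one at a time, in order of nondecreasing $q_a$. We maintain a number $\theta\le m\cdot\mathrm{err}_F(x)$ and a potential $\pi$ that is feasible for the inserted arcs at lengths $p+\theta q$. Both start at zero.

To insert $a=uv$, compute the distances $d$ from $v$ over the earlier arcs. Suppose $d(u)+p_a+\theta q_a<0$. Then $a$ and a shortest $v$–$u$ path form a negative cycle $Q$, and the insertion order gives $q_a\le q(Q)\le mq_a$.

- If $q_a=0$, then $Q$ is negative for every $\Delta$, and we return $\infty$. When $F=\emptyset$, this is a negative directed cycle of linear arcs, so (P) is unbounded as promised.
- Otherwise set $\theta\leftarrow-p(Q)/q_a$. This raises $\theta$, since previously $p(Q)+\theta q_a<0$. It keeps $\theta\le m\cdot\mathrm{err}_F(x)$, since $\mathrm{err}_F(x)\ge-p(Q)/q(Q)$. It makes $d(u)+p_a+\theta q_a\ge0$, since $d(u)+p_a\ge p(Q)$.

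Whether or not $\theta$ changed, now set
$$\pi_i\leftarrow\min\{\pi_i,\ \pi_u+p_a+\theta q_a+d(i)\}.\tag{4}$$
This leaves $\pi_u$ unchanged and satisfies the inequality for $a$. It remains feasible for the earlier arcs, whose lengths have not decreased. After the last insertion, $\pi$ shows that $\theta\ge\mathrm{err}_F(x)$, and we return $\theta$. The time is $O(m\rho_S)$.

### Fisher markets

Buyers have positive budgets, and goods have unit supply. A *segment* consists of a buyer $i$, a good $j$, a utility rate $U>0$, and a cap on the money spent at that rate. Linear markets have at most one segment per pair and no caps. We assume that every buyer and good has a segment, and that the caps allow each budget to be spent.

Build a network in which each buyer supplies her budget and a sink $t$ demands the total. Each segment is an arc $ij$ of cost $-\alpha\log U$, with its cap as capacity. Each good $j$ has a restricted arc $jt$ of cost $\alpha(\log\alpha-1)$.

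As in [V], we use the known fact that an optimal flow is a market equilibrium, with the flow on $jt$ as the price of $j$ [S, BDX]. The exponential derivative oracle is immediate. Order the nodes with $t$ first.

**Trial.** Deleting $t$ from $(V,F)$ leaves a forest of linear arcs. On each tree $T$, solve $\pi_j-\pi_i=C'_e$ along its arcs and put $w_j=\exp(-\pi_j)$. If $T$ has goods $j$ with $jt\in F$, set $x_{jt}=\lambda_Tw_j$ for these goods, choosing $\lambda_T$ so that the values sum to $-\sum_{i\in T}b_i$. The demands $\hat b$ then determine $x$ on the trees. This takes $O(m)$ time.

If every $\lambda_T$ is positive, $x$ is tight. Otherwise no tight vector exists, and we use this $x$ anyway. Tightness was needed only in Lemma 4(a), to show that $x$ is not ahead on any cycle $Q$ in $F$. We check this directly.

Such a cycle uses two arcs $jt$ and $kt$, in opposite directions, with $j$ and $k$ in the same tree. It is open in both directions, so $C'_Q(x^*)=0$. This says that $x^*_{jt}/w_j=x^*_{kt}/w_k$. Hence $x-x^*$ has the same sign on $jt$ and $kt$, and $x$ is not ahead on $Q$.

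**Error.** Delete $t$ from the graph of (1). The remaining arcs are linear, and by Lemma 1 they contain no negative cycle. One run of Bellman–Ford and one run of Dijkstra per good give
$$\gamma_{jk}=\exp(\text{distance from }j\text{ to }k)$$
for all goods $j,k$, in time $O(N\rho_S)$. Considering the cycles through $t$, system (1) is solvable exactly when
$$x_{kt}+\Delta>0\ \text{ for all }k,\qquad x_{jt}-\Delta\le\gamma_{jk}(x_{kt}+\Delta)\ \text{ whenever }\gamma_{jk}<\infty.$$
If the reverse of $jt$ is absent, then $x_{jt}-\Delta\le0$, so the second condition follows from the first. Each condition is an explicit lower bound on $\Delta$. Thus $\mathrm{err}_F(x)$ is the maximum of these bounds and $0$.

### Sizes of numbers

Suppose the input is rational. In each round, $x$ and $\eta$ depend only on the input and $F$, and they have polynomial size. For quadratic costs, the entries of the inverse matrix are ratios of minors, and $\theta$ is always $0$ or of the form $-p(Q)/q_a$. For markets, $w_j$ and $\gamma_{jk}$ are products of utilities and their inverses along paths.

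Every flow value in Step 3 is $x_e$ plus a polynomially bounded integer multiple of the final $\Delta$. Each update (3) or (4) sets a potential to an earlier potential plus $O(m)$ signed arc lengths. So every potential is a signed sum of polynomially many numbers of polynomial size, or the corresponding product in the exponential representation. All numbers therefore have polynomial size, and the algorithms are strongly polynomial. ∎
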